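\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\qP}{q\mathcal{P}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\du}{d\bar u}
\newcommand{\dv}{d\bar v}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ac}{Ac}

\begin{document}

\title[Mukai duality by Taylor expansion]{Mukai duality for holomorphic
noncommutative tori by Taylor expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
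Block's deformation of Mukai duality compares quasi-perfect modules on a
holomorphic noncommutative torus with those on a gerbe over the dual torus.
We give a short proof. Both composites of the deformed Poincar\'e bimodules
are instances of one Koszul complex, which we compute by Taylor expansion.
This gives the duality for all quasi-perfect modules once cohomology
isomorphisms are inverted. It also gives the unlocalized duality on the
largest subcategories where it can hold, and these contain all perfect
modules. An example shows that the unlocalized statement for all
quasi-perfect modules is false, as Antweiler and Block suspected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has two aims. One is to give an elementary proof of the duality
theorem of Block \cite[Theorem 3.6]{B2}. The other is to settle the sense in
which that theorem is true.

In \cite{B1} Block attached to a curved differential graded algebra (DGA) a
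DG category of perfect modules, which models coherent sheaves. In \cite{B2}
he dropped finite generation and obtained the quasi-perfect category $\qP$,
in which direct images can be formed without a finiteness theorem.

Let $X=V/\Lambda$ be a complex torus of dimension $g$. Classical Mukai
duality, proved for abelian varieties in \cite{Mu}, says that the Poincar\'e
bundle identifies the derived categories of $X$ and of the dual torus
$X^\vee$. A constant real two-form $B$ on $X$ deforms both sides: $X$
acquires a gerbe and $X^\vee$ becomes noncommutative. For formal
deformations the duality persists, by Ben-Bassat, Block and Pantev
\cite{BBP}. For actual deformations, \cite{B2} constructs two bimodules $P$
and $Q$ and asserts that they give inverse DG-quasi-equivalences of
quasi-perfect categories, up to a shift by $g$. The relation of this setting
to gerbes given by cocycles is the subject of \cite{BD}.

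In \cite[\S2.3]{B2} the theorem is reduced to the following assertion.
\begin{quote}
$(*)$ For every quasi-perfect $E$ on the appropriate side, the natural map
$Q_*P_*E[g]\to E$ or $P_*Q_*E[g]\to E$ is an isomorphism on the cohomology
of the underlying complexes.
\end{quote}
The reduction treats such maps as invertible, but they need not have
continuous homotopy inverses. Our results, Theorem \ref{main} and
Proposition \ref{example}, are as follows.
\begin{enumerate}
\item Assertion $(*)$ holds for all $X$, $B$ and $E$. The duality therefore
holds for the entire quasi-perfect categories, with cohomology isomorphisms
inverted.
\item With nothing inverted, the duality holds on the essential images of
$Q_*P_*$ and $P_*Q_*$. These contain all perfect objects.
\item With nothing inverted, it fails on the entire categories, already for
$g=1$ and $B=0$.
\end{enumerate}
So we do not prove the literal, unlocalized wording of
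\cite[Theorem 3.6]{B2}: by (3) it is false, and (1) and (2) are its
corrected forms.

The closest later work is that of Antweiler and Block \cite{AB}. They fill
gaps in \cite{B2} and prove a duality of \emph{perfect} categories for a
wider class of tori, using a noncommutative Grauert theorem and a comparison
of kernels by what they call Fr\'echet twist-equivalences. They remark that
the quasi-perfect statement seems to need a further localization, and (3)
confirms this. We do not reprove their finiteness theorem, which is not part
of the claim in \cite{B2}. For a related restriction on Fourier inversion
for analytic sheaves, see Liu \cite{Liu}.

The argument of \cite{B2} diagonalizes two deformed harmonic oscillators,
one of them after a correction that removes the curvature, and then appeals
to a criterion for passing from bimodules to functors. Our proof of (1) has
two steps. Changes of variables and a Fourier transform identify each
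composite with the Koszul complex of the origin in $V$ (Proposition
\ref{compose}). With coefficients in any $E$, that complex is exact on
functions vanishing to infinite order, because one can divide by $|u|^2$,
and it reduces to $E$ on Taylor series, by Euler's identity (Proposition
\ref{key}). No spectral or Fredholm theory is involved, and the curvature
needs no separate treatment.

The bimodules, the use of a partition of unity, and the description of the
composites as function spaces come from \cite{B2}. Comparing a composite
kernel with the diagonal is Mukai's strategy. The separation of smooth
functions into flat and formal parts is classical; see \cite{Ma}. The
Gaussian in Lemma \ref{scalar} is modeled on the Thom form of Mathai and
Quillen \cite{MQ}. No result of \cite{B2} or \cite{AB} is used.

\section{The quasi-perfect category and the Koszul bimodule}

\subsection{Review of the quasi-perfect category}
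Algebras and modules are unital and Fr\'echet, maps are continuous, and
$\otimes$ is the completed projective tensor product. In $\otimes_R$ one
divides by the closure of the relations. Cohomology is that of abstract
vector spaces. Signs follow the Koszul rule and commutators are graded. For
a $g$-tuple $\xi$ of odd variables, $N\ext{\xi}$ is the tensor product of
$N$ with the exterior algebra on $\xi$. We write $x\cdot y=\sum_j x_jy_j$
and $\kappa=2\pi\sqrt{-1}$.

We need three standard facts, in which $F$ is a Fr\'echet space and $\Sc$
denotes Schwartz functions.
\begin{enumerate}
\item $\Sc(\mathbb R^n)\otimes F=\Sc(\mathbb R^n;F)$, and likewise for
Schwartz functions on a lattice and smooth functions on a torus \cite{Tr}.
\item Tensoring with the nuclear space $\Sc(\mathbb R^n)$ preserves exact
complexes of Fr\'echet spaces \cite[Appendix 1]{EP}.
\item (Borel's lemma.) Every formal power series with coefficients in $F$ is
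the Taylor series at $0$ of a smooth function with compact support.
\end{enumerate}
The scalar proof of (3) applies. If $f_n$ is the term of degree $n$ and
$\chi$ is a cutoff equal to $1$ near $0$, take $\sum\chi(t_nx)f_n(x)$. Here
$t_n\ge1$ is so large that the derivatives of order less than $n$ of the
$n$th summand are below $2^{-n}$ in the first $n$ seminorms.

All our curved DGAs have the form $R^\bullet=R\ext{\xi}$ with $|\xi_j|=1$.
The derivation $d$ satisfies $d\xi_j=0$ and $d^2=0$, and the curvature $c$
is an element of degree two of $\Cb\ext{\xi}$.

\begin{defn}[\cite{B2}]
An object of $\qP_{R^\bullet}$ is a module $E=E^\bullet\ext{\xi}$ with a
connection $\Eb$. Here $E^\bullet$ is a bounded graded right $R$-module
which is \emph{projective}, that is, a summand of some $F\otimes R$. The
connection is an operator of degree one obeying the Leibniz rule and
$\Eb^2e=-ec$. Morphisms are the $R^\bullet$-linear maps, with differential
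the commutator with the connections. An object is \emph{perfect} if
$E^\bullet$ is finitely generated projective.
\end{defn}

A \emph{quasi-perfect twisted $S^\bullet$-$R^\bullet$-bimodule} $M$ is
defined in the same way, except that it also has a left action of
$S^\bullet$, the Leibniz rule holds on both sides, and
$\mathbb M^2m=c_Sm-mc_R$. It gives a DG functor
\[
M_*:\qP_{S^\bullet}\to\qP_{R^\bullet},\qquad
M_*E=(E\otimes_{S^\bullet}M,\ \Eb\otimes1+1\otimes\mathbb M).
\]
Composition of such functors corresponds to the tensor product of bimodules.

Setting $\xi=0$ in $E$ gives its \emph{underlying complex}
$(E^\bullet,\Eb^0)$, and a morphism $\phi$ induces a map $\phi^0$ of
underlying complexes. Call $E$ \emph{acyclic} if its underlying complex is
exact. A closed morphism $\phi$ of degree zero is a \emph{weak equivalence}
if $\phi^0$ is an isomorphism on cohomology, that is, if its cone is
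acyclic. It is a \emph{homotopy equivalence} if it is invertible in
$H^0\qP$.

The category $\qP$ has shifts and cones. Let $\qP/\Ac$ be its DG quotient by
the acyclic objects, formed in a fixed universe. By
\cite[Theorem 3.4]{Dr}, $H^0(\qP/\Ac)$ is the Verdier quotient
$H^0\qP/H^0\Ac$, which is $H^0\qP$ with the weak equivalences inverted.

\subsection{The Koszul bimodule}\label{koszul}
Let $V=\Cb^g$ and let $b$ be a real alternating form on $V$. Put
\[
\sigma(u,v)=e^{\kappa b(u,v)},\qquad
\omega_j(u)=\kappa\,\partial_{\bar v_j}b(u,v),\qquad
c(\xi)=\sum_{k,j}(\partial_{\bar u_k}\omega_j)\,\xi_k\xi_j .
\]
Each $\omega_j$ is real linear, the constant matrix
$\partial_{\bar u_k}\omega_j$ is skew, and
\begin{equation}\label{dsigma}
\sigma(u,v)^{-1}\,\dbar\sigma(u,v)=\omega(u)\cdot\dv-\omega(v)\cdot\du .
\end{equation}
Let $\tau$ be an equicontinuous action of $V$ by automorphisms of an algebra
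$R$, with smooth orbits. The triple $(R,\tau,b)$ defines a curved DGA
$R^\bullet=R\ext{\xi}$, with curvature $c(\xi)$ and
\[
dr=\xi\cdot\partial_{\bar u}\tau_u(r)\big|_{u=0}.
\]
Both sides of the duality will be of this kind.

Take odd variables $\du_j$ of degree $1$ and $\eta_j$ of degree $-1$, and
form the complex
\[
L=\Sc(V)\ext{\du,\eta},\qquad
D=\du\cdot\partial_{\bar u}+u\cdot\partial_\eta .
\]

\begin{defn}
The \emph{Koszul bimodule} is the free right $R^\bullet$-module
\[
K=K_R=L\otimes R^\bullet=\Sc(V;R)\ext{\du,\eta,\xi}.
\]
On the left, $r\in R$ acts as multiplication by $\tau_u(r)$, and $\xi_j$
acts as multiplication by $\xi_j+\du_j$. The connection is
\begin{equation}\label{K}
\mathbb K=D+d+\omega(u)\cdot(2\xi+\du).
\end{equation}
\end{defn}

This is a quasi-perfect twisted bimodule, since
\[
(D+d)\tau_u(r)=(\xi+\du)\cdot\partial_{\bar u}\tau_u(r),\qquad
\mathbb K^2=c(\xi+\du)-c(\xi).
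\]
Setting $u$, $\du$ and $\eta$ equal to zero defines a bimodule map
$\eps:K\to R^\bullet$ with $\eps\mathbb K=d\eps$. It gives a DG natural
transformation $\eps_E:K_*E\to E$.

We will use two identities. First, give \emph{weight} one to each of
$u_j,\bar u_j,\du_j,\eta_j$, and let
\[
s=\bar u\cdot\partial_{\du}+\eta\cdot\partial_u .
\]
The derivation $[D,s]$ fixes each of these variables, so
\begin{equation}\label{euler}
[D,s]=u\cdot\partial_u+\bar u\cdot\partial_{\bar u}
+\du\cdot\partial_{\du}+\eta\cdot\partial_\eta .
\end{equation}
In particular the finite dimensional complex $(\Pi_n,D)$ of polynomials of
weight $n$ is contractible for $n>0$. Second,
\begin{equation}\label{T}
T:=D(\bar u\cdot\eta)=|u|^2+\du\cdot\eta .
\end{equation}

\begin{prop}\label{key}
For every $E\in\qP_{R^\bullet}$, the map $\eps_E$ is a weak equivalence.
\end{prop}

\begin{proof}
Let $K_n\subset K$ consist of the elements whose Taylor series at $u=0$ has
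only terms of weight at least $n$. It is a sub-bimodule, stable under
$\mathbb K$ and complemented as a Fr\'echet space. Multiplication by
$\tau_u(r)-r$, by $\du_j$ or by $\omega_j(u)$ raises weight. Hence
$K_n/K_{n+1}=R^\bullet\otimes\Pi_n$, with the ordinary bimodule structure
and the connection $d+D$.

Let $C=E^\bullet\otimes_R\Sc(V;R)\ext{\du,\eta}$ be the underlying complex
of $K_*E$. As $E^\bullet$ is projective, the $K_n$ induce subcomplexes
$C=C_0\supset C_1\supset\cdots$ with
\begin{equation}\label{gr}
C_n/C_{n+1}=(E^\bullet,\Eb^0)\otimes(\Pi_n,D).
\end{equation}
The map $\eps_E^0$ is the projection $C\to C/C_1$, so we must show that
$C_1$ is exact. Put $C_\infty=\bigcap_nC_n$. Then
\begin{enumerate}
\item[(a)] the map $C_1/C_\infty\to\varprojlim C_1/C_n$ is bijective;
\item[(b)] multiplication by $|u|^2$ is bijective on $C_\infty$.
\end{enumerate}
Indeed, these statements do not involve $\Eb$ and pass to summands of the
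module $E^\bullet$, so we may take $E^\bullet=F\otimes R$. In that case
$C=\Sc(V;F\otimes R)\ext{\du,\eta}$, and $C_\infty$ consists of the elements
vanishing to infinite order at $0$. Now (a) is Borel's lemma, and (b)
follows from Taylor's formula.

The complexes \eqref{gr} are exact for $n\ge1$. So a primitive of a cycle in
$\varprojlim C_1/C_n$ can be built one weight at a time, and $C_1/C_\infty$
is exact by (a).

Multiplication by $\bar u\cdot\eta$ on $K$ commutes, in the graded sense,
with both actions of $R^\bullet$. It therefore acts on $C$ and on
$C_\infty$, where by \eqref{T} it is a null-homotopy of multiplication by
$T$. But $T$ is bijective on $C_\infty$, by (b) and because $\du\cdot\eta$
is nilpotent. Thus $C_\infty$ is exact, and so is $C_1$.
\end{proof}

\subsection{Homotopy equivalences}
We now determine when $\eps_E$ is invertible before localization. This
subsection is not needed for part (1) of Theorem \ref{main}.

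\begin{lem}\label{scalar}
The map $\eps:L\to\Cb$ is a continuous homotopy equivalence.
\end{lem}

\begin{proof}
Let $m_t$ be the substitution multiplying $u,\bar u,\du,\eta$ by $t$. It
commutes with $D$, and $t\frac{d}{dt}m_t=m_t[D,s]$ by \eqref{euler}. So on
forms with smooth coefficients the operator
\[
H=\int_0^1m_ts\,\frac{dt}{t}
=\int_0^1(\bar u\cdot m_t\partial_{\du}+\eta\cdot m_t\partial_u)\,dt
\]
satisfies $[D,H]=1-\eps$. For $\phi\in L$, each derivative of $H\phi$ is
bounded by $1+|u|$ times a Schwartz seminorm of $\phi$. Also $e^{-T}$ is
$e^{-|u|^2}$ times a constant form, and all derivatives of
$\int_0^1e^{-tT}dt$ have polynomial growth. Hence
\[
h=e^{-T}H+(\bar u\cdot\eta)\int_0^1e^{-tT}\,dt
\]
is a continuous operator on $L$. Since $DT=0$, \eqref{T} gives
\[
[D,h]=e^{-T}(1-\eps)+(1-e^{-T})=1-e^{-T}\eps .
\]
As $\eps(e^{-T})=1$, the map $1\mapsto e^{-T}$ is a homotopy inverse.
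\end{proof}

\begin{defn}
An object $E$ is \emph{regular} if $\eps_E$ is a homotopy equivalence. The
regular objects form a full DG subcategory $\qP^{\rm reg}_{R^\bullet}$.
\end{defn}

\begin{prop}\label{regular}
An object is regular if and only if it is homotopy equivalent to one of the
form $K_*E$. Every perfect object is regular.
\end{prop}

\begin{proof}
Write $v,\dv,\eta'$ for the variables of a second copy of $K$. Then
\[
K\otimes_{R^\bullet}K=L\otimes K
=\Sc(V\times V;R)\ext{\du,\eta,\dv,\eta',\xi}.
\]
On the left, $r$ acts by $\tau_{u+v}(r)$ and $\xi$ by $\xi+\du+\dv$. The
connection is $D_u+D_v+d$ plus the form
\begin{multline*}
\omega(u)\cdot(2\xi+2\dv+\du)+\omega(v)\cdot(2\xi+\dv)\\
=\omega(u+v)\cdot(2\xi+\du+\dv)+\sigma(u,v)^{-1}\dbar\sigma(u,v).
\end{multline*}
Multiplication by $\sigma(u,v)$ conjugates away the last term. In the two
groups of coordinates $(u+v,\du+\dv,\eta+\eta')$ and $(v,\dv,\eta')$, the
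bimodule then becomes $K\otimes(L,D)$, with both actions on the first
factor. Since $\sigma(u,0)=1$, the map $1\otimes\eps$ becomes
$1\otimes\eps:K\otimes L\to K$. By Lemma \ref{scalar} this is a homotopy
equivalence of bimodules. Tensoring with $E$ shows that $K_*E$ is regular.

By naturality of $\eps$, a retract in $H^0\qP$ of a regular object is
regular. This proves the first statement.

Let $E$ be perfect and let $N$ be the cone of $\eps_E$, which is acyclic by
Proposition \ref{key}. The degree in $\xi$ gives a finite filtration of
$\Hom(E,N)$. Its quotients are finite sums of shifts of
$\Hom_R(E^\bullet,N^\bullet)$, which is exact because $E^\bullet$ is a
bounded complex of finitely generated projectives. So $\Hom(E,N)$ is exact,
and $1_E$ lifts through $\eps_E$ up to homotopy. Thus $E$ is a retract of
$K_*E$.
\end{proof}

\section{The duality for noncommutative tori}

Fix a lattice $\Lambda\subset V=\Cb^g$ and a real alternating form $B$ on
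$V$, and let $X=V/\Lambda$. From now on $\sigma$, $\omega$ and $c$ are those
attached to $b=B$.

\subsection{The noncommutative torus and the gerby torus}
Let $\A$ be the algebra of series
$\sum_{\lambda\in\Lambda}a_\lambda U_\lambda$ with rapidly decreasing
coefficients, where $U_\lambda U_\mu=\sigma(\lambda,\mu)U_{\lambda+\mu}$.
Put
\[
\chi_u(w)=e^{\kappa(w\cdot\bar u+\bar w\cdot u)},\qquad
\tau_u(U_\lambda)=\chi_u(\lambda)U_\lambda .
\]
The triple $(\A,\tau,0)$ defines the DGA $\A^\bullet=\A\ext{\zeta}$, with
$dU_\lambda=\kappa(\lambda\cdot\zeta)U_\lambda$ and no curvature. This is
the algebra $\A^{0,\bullet}(\Lambda;\sigma)$ of \cite{B2}.

Let $\B=C^\infty(X)$ and $\tau_uf=f(\,\cdot+u)$. The triple $(\B,\tau,B)$
defines $\B^\bullet=\B\ext{\theta}$. Writing $\theta_j=d\bar z_j$, this is
the Dolbeault algebra of $X$ with curvature
$c(\theta)=\dbar(\omega(z)\cdot d\bar z)$. In the normalization of
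\cite{B2} the curvature is $\kappa B^{0,2}$, and $\B^\bullet$ is the algebra
$\A^{0,\bullet}(X;B)$. (Our $\omega$ includes the factor $\kappa$.)

\subsection{The Poincar\'e bimodules}
Both $P$ and $Q$ are the space $\Sc(V)\ext{\theta,\zeta}$, on which $\B$ and
the odd variables act by multiplication. The algebra $\A$ acts on the right
of $P$ and on the left of $Q$. These actions and the connections are
\begin{align*}
(pU_\lambda)(z)&=\sigma(\lambda,z)p(z+\lambda), &
\mathbb P&=\theta\cdot\partial_{\bar z}+\omega(z)\cdot\theta
-\kappa z\cdot\zeta,\\
(U_\lambda q)(z)&=\sigma(\lambda,z)q(z-\lambda), &
\mathbb Q&=\theta\cdot\partial_{\bar z}-\omega(z)\cdot\theta
+\kappa z\cdot\zeta .
\end{align*}
Fix $\psi\in C_c^\infty(V)$ with $\sum_\lambda\psi(\,\cdot+\lambda)=1$.

\begin{lem}\label{PQ}
$P$ is a quasi-perfect twisted $\B^\bullet$-$\A^\bullet$-bimodule, and $Q$
is a quasi-perfect twisted $\A^\bullet$-$\B^\bullet$-bimodule. The functors
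$P_*$ and $Q_*$ preserve acyclic objects.
\end{lem}

\begin{proof}
By \eqref{dsigma} and the linearity of $\omega$, the commutator of either
connection with the action of $U_\lambda$ is $\kappa\lambda\cdot\zeta$ times
that action. This is the Leibniz rule for $\A^\bullet$, and the rule for
$\B^\bullet$ is clear. Since $z$ is holomorphic, $\mathbb P^2=c(\theta)$ and
$\mathbb Q^2=-c(\theta)$.

Each module structure on $\Sc(V)$ is projective, because each action map has
a section which is a module map. For the two actions of $\A$, sections are
\[
p\mapsto\sum_\lambda\psi\,(pU_\lambda^{-1})\otimes U_\lambda,\qquad
q\mapsto\sum_\lambda U_\lambda\otimes\psi\,(U_\lambda^{-1}q).
\]
For $\B$, the action map restricts a function of $(z,x)\in V\times X$ to
$x=z$. A section is $p\mapsto\sum_\lambda k(z-x-\lambda)p(x+\lambda)$, where
$k\in C_c^\infty(V)$ is $1$ at $0$ and vanishes at the other lattice points.

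Let $E$ be acyclic, and filter the underlying complex of $P_*E$ by the
degree in $\theta$. The quotients are finite sums of shifts of
$(E^\bullet\otimes_\B\Sc(V),\Eb^0\otimes1)$. By left projectivity this is a
summand of $E^\bullet\otimes\Sc(V)$, which is exact by nuclearity. For $Q_*$
use the degree in $\zeta$.
\end{proof}

The tensor products of $P$ and $Q$ are computed by the next lemma.

\begin{lem}\label{period}
Let $F$ be a Fr\'echet space.
\begin{enumerate}
\item Periodization $\Sigma:\Sc(V;F)\to C^\infty(X;F)$ is onto. Its kernel
is the closed span of the elements $\phi-\phi(\,\cdot+\lambda)$,
$\lambda\in\Lambda$.
\item Restriction $\Sc(V;F)\to\Sc(\Lambda;F)$ is onto. Its kernel is the
closed span of the elements $(1-e)\phi$, with $e$ a character of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Multiplication by $\psi$ is a section of $\Sigma$. With
$\phi_\lambda=\psi\,\phi(\,\cdot+\lambda)$ we have
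$\phi-\psi\Sigma\phi=\sum_\lambda(\phi_\lambda(\,\cdot-\lambda)-\phi_\lambda)$,
and the series converges in $\Sc(V;F)$. This proves (1). By Poisson
summation, (2) is the Fourier transform of (1) for the dual lattice.
\end{proof}

\subsection{The duality}

\begin{thm}\label{main}
For every $X$ and $B$ there are DG natural transformations
\[
\alpha:P_*Q_*[g]\to1,\qquad\beta:Q_*P_*[g]\to1
\]
with the following properties.
\begin{enumerate}
\item They are weak equivalences on every quasi-perfect object. The functors
$P_*$ and $Q_*[g]$ induce mutually inverse DG-quasi-equivalences
\[
\qP_{\B^\bullet}/\Ac\ \rightleftarrows\ \qP_{\A^\bullet}/\Ac .
\]
\item The same functors restrict to mutually inverse DG-quasi-equivalences
\[
\qP^{\rm reg}_{\B^\bullet}\ \rightleftarrows\ \qP^{\rm reg}_{\A^\bullet},
\]
on which $\beta$ and $\alpha$ are homotopy equivalences. These full
subcategories contain all perfect objects. They are the essential images of
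$Q_*P_*$ and $P_*Q_*$ in the homotopy categories, so they cannot be
enlarged.
\end{enumerate}
\end{thm}

The theorem will follow from one computation.

\begin{prop}\label{compose}
There are isomorphisms of twisted bimodules
\[
P\otimes_{\A^\bullet}Q\cong K_\B[-g],\qquad
Q\otimes_{\B^\bullet}P\cong K_\A[-g].
\]
\end{prop}

\begin{proof}
In each product we put a prime on the odd variables of the algebra acting on
the left.

The first product is $(\Sc(V)\otimes_\A\Sc(V))\ext{\theta',\zeta,\theta}$.
Identify $\Sc(V)\otimes\Sc(V)$ with $\Sc(V\times V)$ by
\[
p\otimes q\mapsto\phi(z,w)=\sigma(w,z)p(z)q(w).
\]
Then $pU_\lambda\otimes U_\lambda^{-1}q$ goes to
$\phi(z+\lambda,w+\lambda)$. Use $u=z-w$ and $w$ as coordinates. By Lemma
\ref{period}(1), periodization in $w$ identifies $\Sc(V)\otimes_\A\Sc(V)$
with $\Sc(V;\B)$. A function $f\in\B$ acts on the right by $f(w)$ and on the
left by $f(w+u)=(\tau_uf)(w)$. By \eqref{dsigma}, the factor $\sigma(w,z)$
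adds $\omega(z)\cdot\theta-\omega(w)\cdot\theta'$ to the terms
$\omega(z)\cdot\theta'-\omega(w)\cdot\theta$ of the connection. The
connection therefore becomes
\begin{equation}\label{first}
(\theta'-\theta)\cdot\partial_{\bar u}-\kappa u\cdot\zeta+d
+\omega(u)\cdot(\theta+\theta').
\end{equation}

The second product is $(\Sc(V)\otimes_\B\Sc(V))\ext{\zeta',\theta,\zeta}$.
Write $q\otimes p$ as the function $q(w)p(w-t)$ of $(w,t)$. For a character
$e$ of $X$, replacing $q\otimes p$ by $qe\otimes e^{-1}p$ multiplies this
function by $e(t)$. Characters span a dense subspace of $\B$. So by Lemma
\ref{period}(2), the map
\[
q\otimes p\mapsto
\Phi(w)=\sum_\lambda\sigma(w,\lambda)q(w)p(w-\lambda)\,U_\lambda
\]
identifies $\Sc(V)\otimes_\B\Sc(V)$ with $\Sc(V;\A)$. Substituting the
actions shows that $q\otimes pU_\mu$ goes to $\Phi(w)U_\mu$, and that
$U_\mu q\otimes p$ goes to $U_\mu\Phi(w-\mu)$. On the coefficient of
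$U_\lambda$, the terms of the connection containing $\omega$ add up to
$(-\omega(w)+\omega(w-\lambda)+\omega(\lambda))\cdot\theta=0$, the last one
coming from $\sigma(w,\lambda)$. What remains is
\[
\theta\cdot\partial_{\bar w}+\kappa w\cdot\zeta'-\kappa(w-\lambda)\cdot\zeta
=\theta\cdot\partial_{\bar w}+\kappa w\cdot(\zeta'-\zeta)+d .
\]
Now apply the Fourier transform $\Phi\mapsto\int_V\chi_u(w)\Phi(w)\,dw$. It
turns $\kappa w_j$ into $\partial_{\bar u_j}$ and $\partial_{\bar w_j}$ into
$-\kappa u_j$. It turns the left action of $U_\mu$ into multiplication by
$\chi_u(\mu)U_\mu=\tau_u(U_\mu)$. The connection becomes
\begin{equation}\label{second}
(\zeta'-\zeta)\cdot\partial_{\bar u}-\kappa u\cdot\theta+d .
\end{equation}

It remains to rename the odd variables. The map
\[
\eta_{j_1}\cdots\eta_{j_k}\mapsto(-\kappa)^{-k}\,
\partial_{\zeta_{j_1}}\cdots\partial_{\zeta_{j_k}}(\zeta_1\cdots\zeta_g)
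\]
identifies $\Cb\ext{\eta}\otimes\Cb[-g]$ with $\Cb\ext{\zeta}$, and carries
$\partial_{\eta_j}$ to multiplication by $-\kappa\zeta_j$. Together with
$\xi=\theta$ and $\du=\theta'-\theta$, it turns \eqref{first} into
\eqref{K} for $b=B$, and the left action of $\theta$ into multiplication by
$\xi+\du$. Exchanging the letters $\theta$ and $\zeta$ does the same for
\eqref{second}, with $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{compose}, $P_*Q_*[g]\cong(K_\A)_*$ and
$Q_*P_*[g]\cong(K_\B)_*$. Let $\alpha$ and $\beta$ be the transformations
$\eps$. (Up to constants they are the maps of \cite{B2}, integration over
$V$ and restriction to the diagonal.) They are weak equivalences by
Proposition \ref{key}. By Lemma \ref{PQ}, the functors $P_*$ and $Q_*[g]$
descend to the quotients, where they are therefore mutually inverse on
$H^0$. They commute with shifts, and $H^n\Hom(E,E')=H^0\Hom(E,E'[n])$, so
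they are DG-quasi-equivalences. This proves (1).

Proposition \ref{regular} gives the description of the regular objects in
(2). If $E$ is regular, then $P_*E$ is homotopy equivalent to
$P_*Q_*P_*E[g]\cong(K_\A)_*P_*E$, and so is regular. The same holds for
$Q_*$. On regular objects $\alpha$ and $\beta$ are invertible in $H^0\qP$,
and we conclude as before.
\end{proof}

\begin{rem}
The object $E$ has to be carried through Proposition \ref{key}. The
cohomology of the bimodule alone, which is what \cite[Lemma 2.17]{B2} tests,
is not enough. Let $B=0$, and let $M$ be the Dolbeault complex of a
nontrivial line bundle $\mathcal L\in\operatorname{Pic}^0(X)$. The
underlying complex of the bimodule $\B^\bullet\oplus(M\otimes\B^\bullet)$
has cohomology $\B$. Yet its functor sends $\mathcal L^{-1}$ to
$\mathcal L^{-1}\oplus(H^*(X,\mathcal O)\otimes\mathcal O)$.
\end{rem}

\subsection{The need for localization}
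The one step in Proposition \ref{key} that is not given by a continuous
linear operator is Borel's lemma. The classical fact that no such operator
exists leads to a counterexample.

\begin{prop}\label{example}
Let $g=1$ and $B=0$. Then $\qP_{\B^\bullet}$ contains an object which is not
regular. Consequently $P_*$ and $Q_*$ are not both DG-quasi-equivalences of
the unlocalized quasi-perfect categories.
\end{prop}

\begin{proof}
Let $F=\Cb[[x]]$ with the product topology. Let $E^\bullet=F\otimes\B$,
placed in degree zero, with $\Eb=d-\theta\,\partial_x$. The underlying
complex of $K_*E$ is $\Sc(V;F\otimes\B)\ext{\du,\eta}$, with differential
\[
\du\,(\partial_{\bar u}-\partial_x)+u\,\partial_\eta .
\]
Suppose that $\eps_E$ has a homotopy inverse $\phi$. Since $E$ has no
endomorphisms of negative degree, $\eps_E\phi=1$. For $f\in F$ write
$\phi^0(f\otimes1)=a_f+a'_f\,\du\,\eta$. This is a cycle lifting
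$f\otimes1$, so
\[
(\partial_{\bar u}-\partial_x)a_f=u\,a'_f,\qquad a_f|_{u=0}=f\otimes1 .
\]
All $\bar u$-derivatives of $u\,a'_f$ vanish at $u=0$. By induction,
$\partial_{\bar u}^na_f|_{u=0}=\partial_x^nf\otimes1$.

Evaluate $a_f$ at $x=0$ and at the origin of $X$. This defines a continuous
linear map $\ell:F\to\Sc(V)$ with $(\partial_{\bar u}^n\ell(x^n))(0)=n!$, so
that $\ell(x^n)\ne0$. The elements $x^n/\|\ell(x^n)\|_\infty$ tend to zero
in $F$, while their images have supremum norm one. This is a contradiction.

Thus $E$ is not regular. By Theorem \ref{main}(2) it is not homotopy
equivalent to any object $Q_*P_*E'$, so $Q_*P_*$ is not essentially
surjective.
\end{proof}

\end{document}
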